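# Betti Numbers of Gaussian Excursions Throughout the Sparse Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Betti numbers of the excursion set of a stationary Gaussian field on $\mathbb Z^d$ when the window and the level both tend to infinity. Thoppe and Krishnan proved a central limit theorem for levels near the threshold at which homology appears. They assumed a non-negative, summable, isotropic covariance obeying certain local inequalities. We prove the theorem at all diverging levels for which the mean diverges, without isotropy or local inequalities. It suffices that the covariance be square summable, or that it satisfy Berman's condition and have a summable negative part. Examples show that the exponent $2$ and Berman's logarithmic rate are both sharp. We also find the asymptotics of the mean and variance, and a compound Poisson law at the threshold. In the original class of fields, we prove the variance conjecture of Thoppe and Krishnan and show that summability is necessary for it.

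## 1. Introduction

The Betti numbers of an excursion set count its components, tunnels and cavities. At high levels these features are rare, so one expects their counts to be Poisson when the mean is bounded and Gaussian when it diverges. This paper examines that picture for general stationary Gaussian fields on the lattice.

Most limit theorems on the topology of excursions keep the level fixed. These include results for quasi-local statistics of lattice fields [13], for component counts and Betti numbers of smooth fields [3, 7, 9], and for cluster counts of the Gaussian free field [10]. At growing levels there is a classical theory for the excursion volume; see [4, 15]. The volume is local and monotone in the field, whereas Betti numbers are neither.

The closest work is that of Thoppe and Krishnan [17], who introduced the model below. For a class of isotropic fields, they obtained the asymptotic mean, a Poisson limit and, for summable covariances, a weak law. Their central limit theorem (CLT) also assumes summability, and it requires the mean to stay below a certain power of the window volume. They asked for the CLT in the entire non-vanishing regime and conjectured that the variance is asymptotic to the mean. They also asked whether summability is tight, and what happens without their structural assumptions [17, Remarks $\mathcal R_1$–$\mathcal R_3$, $\mathcal R_5$, $\mathcal R_{12}$, $\mathcal R_{13}$ and Section 7]. We address each of these questions.

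Let $X=(X_t)_{t\in\mathbb Z^d}$ be a centred stationary Gaussian field with covariance $\rho(t)=\mathbb E[X_0X_t]$. Write $\|\cdot\|$ for the supremum norm on $\mathbb Z^d$ and put $\Gamma_n=\{t:\|t\|\le n\}$. Sites $s,t$ are adjacent if $\|s-t\|=1$.

**Definition 1.1.** For finite $V\subset\mathbb Z^d$, let $\mathcal K(V)$ be the simplicial complex whose faces are the sets of pairwise adjacent sites of $V$. Equivalently, it is the Čech complex of the closed unit cubes centred on $V$. Let $\beta_k(V)$ be its $k$-th Betti number over a fixed field, and set
$$\beta_{n,k}(u)=\beta_k(\{t\in\Gamma_n:X_t\ge u\}).$$

Throughout, $0\le k<d$ is fixed and $\{u_n\}$ is an arbitrary sequence tending to infinity. Our assumptions are in Table 1.

| Id | Assumption | Type |
|---|---|---|
| $A_0$ | $\rho(0)=1$, and $\rho(t)\to0$ as $t\to\infty$ | Standing |
| $A_1(k)$ | With positive probability, $\{X\ge1\}$ has a finite component with $\beta_k\ge1$ | Non-triviality |
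| $A_2$ | $x\log\#\{t:\lvert\rho(t)\rvert>x\}\to0$ as $x\downarrow0$ | Decay rate |
| $A_3$ | $\sum_t\rho^-(t)<\infty$, where $\rho^-=\max(-\rho,0)$ | Sign |
| $A_4$ | $\sum_t\rho(t)^2<\infty$ | Decay rate |

*Table 1. Assumptions.*

Assumption $A_0$ is always in force. Assumption $A_1(k)$ holds whenever the finite-dimensional marginals are non-degenerate, for instance when $X$ has a spectral density. Assumption $A_2$ follows from Berman's condition $\rho(t)\log\|t\|\to0$, and also from $\rho\in\ell^p$ for any $p<\infty$. In particular, $A_4$ implies $A_1(k)$ and $A_2$.

**Theorem 1.2 (Asymptotic mean).** *Suppose $A_1(k)$ holds. There are constants $\tau_i\ge0$, $a_i\ge\frac12$ and $b_i>0$ for $0\le i\le d$, independent of $\{u_n\}$ and with $\tau_d>0$, such that*
$$\mathbb E\beta_{n,k}(u_n)\sim\lambda_n:=\sum_{i=0}^d\lambda_n^{(i)},\qquad \lambda_n^{(i)}:=\tau_i(2n+1)^iu_n^{-2b_i}e^{-a_iu_n^2}.$$

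Let $\mathcal H$ be the closed linear span of the $X_t$ in $L^2$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$.

**Theorem 1.3 (Asymptotic distribution).** *Suppose $A_1(k)$ and $A_2$ hold. There are an integer $J$ and constants $\pi_{ij}\ge0$, independent of $\{u_n\}$ and with $\sum_{j=1}^Jj\pi_{ij}=1$, for which the following holds. Put*
$$\nu_{n,j}=\sum_{i=0}^d\pi_{ij}\lambda_n^{(i)},\qquad \sigma_n^2=\sum_{j=1}^Jj^2\nu_{n,j}\in[\lambda_n,J\lambda_n].$$

1. *Vanishing regime. If $\lambda_n\to0$, then $\mathbb P\{\beta_{n,k}(u_n)>0\}\sim\sum_j\nu_{n,j}$.*

2. *Compound Poisson regime. If $\lambda_n=O(1)$, the total variation distance between $\beta_{n,k}(u_n)$ and $\sum_jj\,\mathrm{Poi}(\nu_{n,j})$, with independent summands, tends to $0$.*

3. *Non-vanishing regime. If $\lambda_n\to\infty$, then $\beta_{n,k}(u_n)/\lambda_n\to1$ in $L^2$. If in addition either $A_3$ or $A_4$ holds, then*
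$$\operatorname{Var}\beta_{n,k}(u_n)\sim\sigma_n^2+\operatorname{Var}\Pi\beta_{n,k}(u_n)\tag{1.1}$$
*and*
$$\frac{\beta_{n,k}(u_n)-\mathbb E\beta_{n,k}(u_n)}{\sqrt{\operatorname{Var}\beta_{n,k}(u_n)}}\Rightarrow N(0,1).\tag{1.2}$$
*If $\rho\in\ell^1$, the last term in (1.1) is $o(\lambda_n)$.*

The fields of [17] are those satisfying the following condition, which we call $I(k)$. The covariance has the form $\rho(t)=\rho_{\|t\|_1}\ge0$, with $\sup_{q\ge2}\rho_q\le\rho_1<1$. If $k\ge1$, it also satisfies
$$\sup_{q\ge4}\rho_q\le\rho_3<\rho_2<\rho_1,\qquad 1+(2k+1)\rho_2>(2k+2)\rho_1.\tag{1.3}$$
For these fields, put $(\tau,a,b)=((2\pi)^{-1/2},\frac12,\frac12)$ if $k=0$, and otherwise put
$$\tau=\binom d{k+1}\frac{[1+(2k+1)\rho_2]^{2k+3/2}}{(2\pi)^{k+1}(1-\rho_2)^{k+1/2}},\qquad a=\frac{k+1}{1+(2k+1)\rho_2},\qquad b=k+1.$$

**Theorem 1.4 (Isotropic fields).** *Suppose $I(k)$ and $A_2$ hold. Then $A_1(k)$ holds, and*
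$$\nu_{n,1}\sim\lambda_n\sim\tau(2n+1)^du_n^{-2b}e^{-au_n^2}.$$
*Whenever $\lambda_n\to\infty$, the CLT (1.2) holds and*
$$\operatorname{Var}\beta_{n,k}(u_n)\sim\lambda_n+4a^2u_n^2\lambda_n^2\,\bar\rho_n,\qquad \bar\rho_n:=|\Gamma_n|^{-2}\sum_{s,t\in\Gamma_n}\rho(s-t).\tag{1.4}$$
*The variance is asymptotic to $\lambda_n$ for all such level sequences if and only if $\sum_t\rho(t)<\infty$.*

**Theorem 1.5 (Sharpness).**

1. *For $d=1$ and $k=0$, there are a covariance $\rho\ge0$ with $\rho(t)\log|t|\to1$ and levels with $\lambda_n\to\infty$ such that $\beta_{n,0}(u_n)/\lambda_n$ has a non-degenerate lognormal limit.*

2. *For every $p>2$, there are a covariance $\rho\in\ell^p(\mathbb Z)$ and levels with $\lambda_n\to\infty$ such that no affine normalisation of $\beta_{n,0}(u_n)$ converges to $N(0,1)$.*

3. *For $d=9$ and $k=2$, there is a non-negative summable covariance for which $\nu_{n,2}\sim\lambda_n/2$. The limit when $\lambda_n\to\lambda$ is then $2\,\mathrm{Poi}(\lambda/2)$, and the variance in the non-vanishing regime is asymptotic to $2\lambda_n$.*

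Some remarks are in order.

$\mathcal R_1$. For the fields of [17], the CLT holds in the whole non-vanishing regime under the condition that was used there only for the Poisson limit. The level may diverge arbitrarily slowly. Theorem 1.3 also covers the Gaussian free field in every dimension $d\ge3$, normalised to have unit variance.

$\mathcal R_2$. If $\rho_q\sim cq^{-\alpha}$ with $0<\alpha<d$, then (1.4) shows a second transition at $\lambda_n\asymp n^\alpha/\log n$. Below it the fluctuations have Poisson size. Above it they come from the spatial average of the field.

$\mathcal R_3$. The exponent $a_d$ is the value of a finite optimisation problem, described in Section 3. The terms with $i<d$ come from sites near the boundary of the window. We keep them because cutting an excursion set can create homology. Example 6.2 computes $\lambda_n$ in a natural case where (1.3) fails.

$\mathcal R_4$. The formula for $\tau$ in [17] has the exponent $2k+\frac12$ in the numerator. The tail estimate (6.1), on which it rests, gives $2k+\frac32$.

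$\mathcal R_5$. We obtain no rates of convergence, so the error bounds proved in [17] are not superseded.

We follow the suggestion in [17, Section 7], which goes back to Kahle and Meckes [8], of keeping only components of bounded size. The events involved are not monotone, so we use cumulants in place of Stein–Chen couplings. Grouping nearby points and expanding in the covariances between groups is a known technique for cumulants of Gaussian zero sets; see [2]. Our graph count under $A_4$ is in the spirit of Breuer and Major [5]. Large components are treated by Gaussian interpolation, which is applied to non-local functionals at fixed levels in [9, 10]. The main work is to make these estimates accurate relative to exponentially small probabilities.

*Structure of the paper.* Section 2 collects background. Section 3 states the intermediate results and deduces Theorems 1.2 and 1.3. Sections 4 and 5 prove the intermediate results, and Section 6 proves Theorems 1.4 and 1.5. Section 7 lists open questions. Two Gaussian lemmas are proved in the Appendix.

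## 2. Background

Constants $c,C>0$ may depend on the field and on fixed parameters, but not on $n$ or $u$. Estimates are meant for large $n$ and $u$.

### 2.1. Topological Background

Betti numbers add over components. Each site lies in boundedly many faces, and adding one face changes a Betti number by at most one. Hence
$$\beta_k(V)\le C|V|,\qquad|\beta_k(V\cup\{t\})-\beta_k(V)|\le C.\tag{2.1}$$
By the nerve theorem, $\mathcal K(V)$ is homotopy equivalent to a finite union of cubes in $\mathbb R^d$, so $\beta_d(V)=0$.

A *$k$-cross* is a set $c+\{\pm e_i:i\in\Omega\}$ with $c\in\mathbb Z^d$ and $|\Omega|=k+1$. Its complex is a $k$-sphere. The next lemma is needed only for Theorem 1.4. Its first assertion is [17, Theorem 3.2], for which we give a shorter proof.

**Lemma 2.1.** *If $\mathcal K(V)$ has non-zero reduced homology in degree $k$, then $V$ contains $2k+2$ sites at pairwise $\|\cdot\|_1$-distance at least $2$. If moreover $k\ge1$, $|V|=2k+2$ and all these distances equal $2$, then $V$ is a $k$-cross.*

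*Proof.* The case $k=0$ is clear. For $k\ge1$, use induction and assume that $V$ is minimal under inclusion. Since $\mathcal K(V)$ is not a simplex, some coordinate, say the first, varies by at least $2$ on $V$. Let $t^+$ and $t^-$ maximise and minimise it, and choose an integer $j$ strictly between the two values.

The complex is the union of those on $V\cap\{t_1\le j\}$ and $V\cap\{t_1\ge j\}$. By minimality, neither has homology in degree $k$. By Mayer–Vietoris, the layer $V\cap\{t_1=j\}$ has non-zero reduced homology in degree $k-1$. It therefore contains $2k$ suitable sites.

If $t^+-e_1\in V$, the link of $t^+$ is a cone with apex $t^+-e_1$. Deleting $t^+$ would then preserve homology, contradicting minimality. So $t^+-e_1\notin V$, and similarly $t^-+e_1\notin V$. Hence $t^+$ and $t^-$ can be added to the $2k$ sites.

In the second assertion, $V$ is minimal and $t^\pm=c\pm e_1$ for some $c$. Every other site is then of the form $c\pm e_i$. If $V$ contained one of these without its opposite, $\mathcal K(V)$ would be a cone. ∎

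### 2.2. Probabilistic Background

Write $\widetilde F=F-\Pi F$, so that $\operatorname{Var}F=\operatorname{Var}\widetilde F+\operatorname{Var}\Pi F$. Write $\bar X_A$ for the average of $X$ over $A$. For any convex combination $Y$ of the $X_t$, $t\in A$,
$$\mathbb P\{X\ge u\text{ on }A\}\le\exp(-u^2/(2\operatorname{Var}Y)).\tag{2.2}$$

Let $X^\theta=\theta X+\sqrt{1-\theta^2}X'$, where $X'$ is an independent copy of $X$. For a smooth function $F$ of finitely many coordinates, bounded together with its derivatives, the Gaussian covariance identity [1, Section 2.1] reads
$$\operatorname{Var}F(X)=\int_0^1\sum_{s,t}\rho(s-t)\,\mathbb E[\partial_sF(X)\,\partial_tF(X^\theta)]\,d\theta.\tag{2.3}$$

The joint cumulant $\kappa(F_1,\dots,F_m)$ equals $\mathbb E[F_1\cdots F_m]$ plus a linear combination of products of moments, indexed by the partitions of $\{1,\dots,m\}$ into at least two parts. It is multilinear, and it vanishes if the variables split into two independent families. We write $\kappa_m(F)$ when all arguments equal $F$.

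The next lemma is a Laplace estimate of a standard kind; compare [6, 14]. It and the following lemma are proved in the Appendix.

**Lemma 2.2.** *Let $Z$ be a standard Gaussian vector. Let $P$ be a closed convex polyhedron with non-empty interior and $0\notin P$, and let $z^*$ be its point nearest to $0$. There are $\tau>0$ and an integer $\ell\ge1$ such that, as $u\to\infty$,*
$$\mathbb P\{Z\in uP\}\sim\tau u^{-\ell}e^{-u^2|z^*|^2/2},\qquad\mathbb E\big[e^{|Z-uz^*|^2/4}\mid Z\in uP\big]\le C.$$

**Lemma 2.3.** *Let $(Z_1,\dots,Z_\ell)$ be centred Gaussian with covariance $I+B$, where $B$ has zero diagonal blocks. Put $\Phi(B)=\mathbb E\prod_iF_i(Z_i)$. Let $\partial^j$ be a partial derivative of order $j\ge0$ in the entries of $B$, and let $\|B\|$ be the operator norm.*

*(a) For each $\epsilon>0$ there is $\delta\in(0,\frac12)$ such that $|\partial^j\Phi(B)|\le C\prod_i\|F_i(Z_i)\|_{1+\epsilon}$ whenever $\|B\|\le\delta$.*

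*(b) Suppose each $F_i$ is either $1$ or the indicator of $uP_i$, with $P_i$ a fixed polyhedron as in Lemma 2.2. If $\|B\|=O(u^{-2})$, then $|\partial^j\Phi(B)|\le Cu^{2j}\prod_i\mathbb EF_i(Z_i)$.*

A *pattern* is an event
$$E(S,T)=\{X\ge u\text{ on }S,\ X<u\text{ on }T\},$$
with $S,T$ finite and $S\ne\emptyset$. Let $Z$ be an orthonormal basis of a finite-dimensional subspace of $\mathcal H$ containing the variables involved. Almost surely, the pattern equals $\{Z\in uP\}$ for a closed convex polyhedron $P\not\ni0$. So either it is null for all $u>0$, or Lemma 2.2 applies.

In the latter case, call $G=\langle z^*,Z\rangle$ the *minimiser* of the pattern. It is the unique element of $\mathcal H$ of least variance such that $\operatorname{Cov}(G,X_t)\ge1$ on $S$ and $\operatorname{Cov}(G,X_t)\le1$ on $T$. Call $a(E)=\frac12\operatorname{Var}G\ge\frac12$ the *rate*. Non-null patterns have the following properties as $u\to\infty$.

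- **(P1)** $\mathbb P(E)\sim\tau u^{-\ell}e^{-a(E)u^2}$.
- **(P2)** Conditionally on $E$, $X_t/u\to\operatorname{Cov}(G,X_t)$ in probability, for each $t$.
- **(P3)** $\Pi\mathbf 1_E=u\,\mathbb P(E)\sum_{t\in S\cup T}w_u(t)X_t$, where $w_u$ is bounded and $\sum_tw_u(t)\to2a(E)$.
- **(P4)** If $E$ and $E'$ have different minimisers, then $\mathbb P(E\cap E')=o(\mathbb P(E)+\mathbb P(E'))$.

Properties (P1) and (P2) follow directly from Lemma 2.2. For (P3), that lemma gives
$$\Pi\mathbf 1_E=\langle\mathbb E[Z\mathbf 1_E],Z\rangle=\mathbb P(E)\langle uz^*+O(1),Z\rangle.$$
By Lagrange multipliers, $G=\sum_t w(t)X_t$, with $w$ supported on the sites of $S\cup T$ where $\operatorname{Cov}(G,X_t)=1$. Hence $\sum_t w(t)=\operatorname{Var}G$, although $w$ may take both signs.

For (P4), suppose $E\cap E'$ is non-null. Its minimiser satisfies the constraints of both patterns and differs from at least one of their minimisers. By uniqueness, its rate strictly exceeds the rate of that pattern.

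## 3. Outline of the Proofs

Assume $A_1(k)$, and write $u=u_n$ and $\beta=\beta_{n,k}(u)$. For an integer $M$, split $\beta=W+R$. Here $W$ is the contribution of the components of $\{X\ge u\}\cap\Gamma_n$ with at most $M$ sites, and $R$ is that of the larger components. By $A_0$,
$$v_M:=\sup_{|A|=M+1}\operatorname{Var}\bar X_A\to0\quad\text{as }M\to\infty.$$

**Proposition 3.1.** *Let $K>0$. For every sufficiently large fixed $M$, we have $1/(2v_M)\ge K$ and*
$$\mathbb ER\le Cn^de^{-Ku^2},\qquad\operatorname{Var}R\le Ce^{-Ku^2}\sum_{s,t\in\Gamma_n}|\rho(s-t)|.$$
*Under $A_4$, we also have $\operatorname{Var}\widetilde R\le Cn^de^{-Ku^2}$.*

Let $\partial S$ be the set of sites outside $S$ that are adjacent to $S$. By $A_1(k)$, there is a finite connected $S_0$ with $\beta_k(S_0)\ge1$ such that $E(S_0,\partial S_0)$ is non-null. Let $p_*$ and $a_*$ be its probability and rate. Fix $M\ge|S_0|$ as in Proposition 3.1, with $K=2a_*+1$.

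Let $\mathcal I_n$ consist of the connected sets $S\subset\Gamma_n$ with $|S|\le M$ and $\beta_k(S)\ge1$ for which $E_S:=E(S,\partial S\cap\Gamma_n)$ is non-null. Put $\xi_S=\mathbf 1_{E_S}$ and $p_S=\mathbb P(E_S)$. Almost surely,
$$W=\sum_{S\in\mathcal I_n}\beta_k(S)\,\xi_S.$$
The *anchor* $t_S$ is the lexicographically first site of $S$, so $S\cup\partial S\subset t_S+\Gamma_M$. Up to translation, only finitely many patterns occur as $n$ varies. We choose all bases and weights in a translation-covariant way, so the estimates below are uniform in $S$.

A *clump* is a maximal family $\mathcal C\subset\mathcal I_n$ whose patterns have the same minimiser. Minimisers have variance at least one, and distant minimisers are nearly uncorrelated. So the anchors of a clump are within a constant distance $D_0$ of each other. Consequently
$$Y_{\mathcal C}:=\sum_{S\in\mathcal C}\beta_k(S)\,\xi_S$$
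is bounded by a constant $J$.

Put $L=D_0+M$. The level sets of the map $t\mapsto(\Gamma_n-t)\cap\Gamma_L$ partition $\Gamma_n$ into $(2L+1)^d$ boxes, which we call *cells*. Each cell has $(2n+1-2L)^i$ sites for some $0\le i\le d$.

*Proof of Theorem 1.2.* Assign each clump to its first anchor. Up to translation, the clumps assigned to $t$ depend only on the cell of $t$. For $j\ge1$, the event $\{Y_{\mathcal C}=j\}$ is a finite disjoint union of patterns. Hence
$$\sum_{\mathcal C}\mathbb P\{Y_{\mathcal C}=j\}=\sum_{i=0}^d(2n+1-2L)^if_{ij}(u),$$
where $f_{ij}$ is a finite sum of pattern probabilities and does not depend on $n$.

Put $f_i=\sum_jjf_{ij}$. If $f_i\not\equiv0$, then (P1) shows that $f_i\sim\tau_iu^{-2b_i}e^{-a_iu^2}$ for suitable constants, and that $\pi_{ij}:=\lim f_{ij}/f_i$ exists. Otherwise put $\tau_i=0$ and choose the other constants arbitrarily. Since $f_d\ge p_*$, we have $\tau_d>0$ and $\lambda_n\ge cn^dp_*$. Thus
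$$\sum_{\mathcal C}\mathbb P\{Y_{\mathcal C}=j\}=\nu_{n,j}+o(\lambda_n),\qquad\mathbb EW\sim\lambda_n.\tag{3.1}$$
Proposition 3.1 gives $\mathbb ER=o(\lambda_n)$, which completes the proof. ∎

The proof identifies $a_d$ as the least rate of a pattern $E(S,\partial S)$ with $S$ connected and $\beta_k(S)\ge1$. Sets with more than $M$ sites need not be considered, since their rates are at least $K>a_*$.

Dependence between distant components is measured by
$$q(t)=\sum_{S\in\mathcal I_n:\,t_S=t}p_S,\qquad Q=u^2\sup_{v\in\mathbb Z^d}\sum_{s,t}q(s)q(t)\,|\rho(s-t+v)|.$$
The function $q$ is constant on cells, and
$$\|q\|_1\asymp\lambda_n,\qquad\|q\|_\infty\le Ce^{-u^2/2},\qquad q\ge p_*\text{ on }\Gamma_{n-M}.\tag{3.2}$$
Covering $\Gamma_n$ by $2^d$ translates of $\Gamma_{n-M}$ gives $p_*^2\sum_{s,t\in\Gamma_n}|\rho(s-t)|\le CQ$. So Proposition 3.1 yields
$$\mathbb ER=o(\lambda_n),\qquad\operatorname{Var}R=o(Q),\qquad\text{and, under }A_4,\quad\operatorname{Var}\widetilde R=o(\lambda_n).\tag{3.3}$$

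The next three propositions describe the fluctuations of $W$.

**Proposition 3.2.** *Under $A_2$, we have $Q=o(\lambda_n+\lambda_n^2)$ and $\operatorname{Var}\widetilde W=\sigma_n^2+o(\lambda_n+Q)$. For each $m\ge2$, there is a sequence $\delta_n\to0$ such that*
$$\Big|\kappa_m(W)-\sum_jj^m\nu_{n,j}\Big|\le C(Q+\delta_n\lambda_n)\big(1+\delta_n\sqrt Q\big)^{m-2}.\tag{3.4}$$

**Proposition 3.3.** *We have $\operatorname{Var}\Pi W\le CQ$. Under $A_3$, we also have $Q\le C\operatorname{Var}\Pi W+o(\lambda_n)$.*

**Proposition 3.4.** *Suppose $A_4$ holds and $\lambda_n\to\infty$. Then $\operatorname{Var}\widetilde W\sim\sigma_n^2$. For any $G_n\in\mathcal H$ of unit variance, the pair $((\widetilde W-\mathbb EW)/\sigma_n,\,G_n)$ converges in law to two independent standard Gaussians.*

*Proof of Theorem 1.3.* If $\lambda_n=O(1)$, then $Q=o(\lambda_n)$. By (3.1) and (3.4),
$$\kappa_m(W)=\sum_jj^m\nu_{n,j}+o(\lambda_n)\qquad\text{for all }m\ge1.\tag{3.5}$$

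*Statement 1.* By (3.1) and (3.5),
$$\sum_{\mathcal C\ne\mathcal C'}\mathbb E[Y_{\mathcal C}Y_{\mathcal C'}]=\mathbb EW^2-\sum_{\mathcal C}\mathbb EY_{\mathcal C}^2=o(\lambda_n).$$
The Bonferroni inequalities give $\mathbb P\{W>0\}=\sum_j\nu_{n,j}+o(\lambda_n)$. Also $\mathbb P\{R>0\}\le\mathbb ER=o(\lambda_n)$.

*Statement 2.* Pass to a subsequence along which each $\nu_{n,j}$ has a limit $\nu_j$. By (3.5), the cumulants of $W$ converge to those of $\sum_jj\,\mathrm{Poi}(\nu_j)$, a law determined by its moments. For integer-valued variables, convergence in law implies convergence in total variation. Since $\mathbb P\{R>0\}\to0$, the statement follows.

*Statement 3.* By (3.3) and (3.4), $\operatorname{Var}\beta=O(\lambda_n+Q)=o(\lambda_n^2)$. This gives convergence in $L^2$.

Assume $A_3$. Propositions 3.2 and 3.3 give
$$\operatorname{Var}W=\sigma_n^2+\operatorname{Var}\Pi W+o(\lambda_n+Q)\ge c(\lambda_n+Q).$$
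For $m\ge3$, (3.4) gives $\kappa_m(W)=o((\lambda_n+Q)^{m/2})$. So $W$ satisfies the CLT. Since $\operatorname{Var}R=o(\operatorname{Var}W)$, so does $\beta$. Moreover $\operatorname{Var}\widetilde\beta=\sigma_n^2+o(\lambda_n+Q)$, which gives (1.1).

Assume $A_4$ instead, and write $\beta=\Pi\beta+\widetilde W+\widetilde R$. Apply Proposition 3.4 with $G_n$ proportional to $\Pi\beta$, or with any $G_n$ if $\Pi\beta=0$. Together with (3.3), this gives (1.1) and (1.2).

Finally, if $\rho\in\ell^1$, then $Q\le u^2\|\rho\|_1\|q\|_\infty\|q\|_1=o(\lambda_n)$. Proposition 3.3 and (3.3) give $\operatorname{Var}\Pi\beta\le CQ=o(\lambda_n)$. ∎

## 4. The Contribution of Large Components

*Proof of the first two bounds in Proposition 3.1.* Choose $M$ with $1/(2v_M)\ge K$. A site of a large component lies in a connected set of $M+1$ sites on which $X\ge u$. There are boundedly many connected sets of this size through a given site. So (2.1) and (2.2) give the bound on $\mathbb ER$.

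Regard $R$ as a function of the occupied set $V$. The increment $R(V\cup\{s\})-R(V\setminus\{s\})$ is bounded, because the increments of $\beta_k$ and of the small-component sum are bounded. It vanishes unless the component of $s$ in $V\cup\{s\}$ has more than $M$ sites.

Let $\psi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,u-\epsilon]$ and to $1$ on $[u,\infty)$. Let $F(x)$ be the mean of $R(V)$ when the sites $t\in\Gamma_n$ are occupied independently with probabilities $\psi(x_t)$. Then
$$|\partial_sF(x)|\le C\psi'(x_s)\sum_A\mathbf 1[\bar x_A\ge u-\epsilon],$$
where $A$ ranges over the connected sets of $M+1$ sites containing $s$.

Given $X$, the variable $X_t^\theta$ has density at most $(1-\theta^2)^{-1/2}$. Since $\int\psi'=1$,
$$\mathbb E\big[|\partial_tF(X^\theta)|\mid X\big]\le C(1-\theta^2)^{-1/2}.$$
Put $\gamma=(u-\epsilon)/v_M$. Tilting by $e^{\gamma\bar X_A}$ only shifts the mean of $X_s$, so its density remains at most $1$. Hence
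$$\mathbb E\big[\psi'(X_s)\mathbf 1[\bar X_A\ge u-\epsilon]\big]\le\mathbb E\big[\psi'(X_s)e^{\gamma(\bar X_A-u+\epsilon)}\big]\le e^{-(u-\epsilon)^2/(2v_M)}.$$
Insert these bounds in (2.3) and let $\epsilon\to0$. Since $F(X)\to R$ boundedly, the bound on $\operatorname{Var}R$ follows. ∎

The third bound needs two lemmas. The first controls components of all sizes at one level. Related percolation results, for bounded spectral densities or under pointwise decay of the covariance, are discussed in [12].

**Lemma 4.1.** *Suppose $A_4$ holds. For all large $u$ and all $m\ge1$, the probability that $X\ge u$ on some connected set of $m$ sites containing $0$ is at most $\exp(-cu^2m^{1/9})$, with $c$ independent of $m$.*

*Proof.* The field has a spectral density $f\in L^2$ with respect to the uniform probability measure on the torus. Put $f_0=f\mathbf 1[f\le1]$, and $f_j=f\mathbf 1[16^{j-1}<f\le16^j]$ for $j\ge1$. Write $X=\sum_{j\ge0}Y^j$, where the $Y^j$ are independent stationary Gaussian fields with spectral densities $f_j$. Then
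$$\operatorname{Var}Y^j_0\le C16^{-j},\qquad\operatorname{Var}\bar Y^j_A\le16^j/|A|.$$

Suppose $X\ge u$ on a connected set $A\ni0$ with $|A|=m$. The sets $A_j=\{t\in A:Y_t^j\ge2^{-j-1}u\}$ cover $A$. So $|A_j|\ge2^{-j-1}m$ for some $j$.

Put $m_j=\lceil2^{-9j}m\rceil$. To each list of $m_j$ sites, associate the variance of the average of $Y^j$ over that list. This is a deterministic function of the list. Its mean over all lists with entries in $A_j$, repetitions allowed, is at most
$$\frac{\operatorname{Var}Y_0^j}{m_j}+\Big(1-\frac1{m_j}\Big)\frac{2^{5j+1}}m\le\frac{C16^{-j}}{m_j}.$$
Here we used that $m_j\le2^{1-9j}m$ when $m_j\ge2$. So some list from $A_j$ has variance at most $C16^{-j}/m_j$. Order it as $s_1,\dots,s_{m_j}$ along a tour of a spanning tree of $A$ starting from $s_0=0$. Then $\sum_i\|s_i-s_{i-1}\|\le2m$.

With $\gamma=m_j/m\in[2^{-9j},1]$, the number of lists obeying this length bound is at most
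$$e^{2\gamma m}\Big(\sum_te^{-\gamma\|t\|}\Big)^{m_j}\le e^{C(j+1)m_j}.$$
For a fixed list obeying the variance bound, the probability that $Y^j\ge2^{-j-1}u$ on it is at most $\exp(-cu^24^jm_j)$. Since $4^jm_j\ge2^jm^{1/9}$, a union bound over lists and over $j$ proves the lemma. ∎

**Lemma 4.2.** *Let $Y$ be a non-degenerate centred Gaussian vector in $\mathbb R^N$ with variances at most $1$. Suppose every set of at most $\ell$ coordinates has covariance matrix at least $cI$. Let $|F|\le1$ be a function of the indicators $\mathbf 1[x_i\ge u]$. Then the partial derivatives of $y\mapsto\mathbb EF(Y+y)$ of order at most $\ell$ are bounded by $C(\ell,c)N^{\ell^2}$.*

*Proof.* Use induction on $\ell$, the case $\ell=0$ being trivial. Fix $i$, and write the other coordinates as $Y_{-i}=Y'+bY_i$ with $Y'$ independent of $Y_i$. The entries of $b$ are bounded. By taking Schur complements, $Y'$ satisfies the hypotheses with $\ell-1$ in place of $\ell$.

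Let $\varphi_i$ be the density of $Y_i$, and let $\Delta_iF$ be the increment of $F$ in its $i$-th indicator. Then
$$\partial_i\,\mathbb EF(Y+y)=\varphi_i(u-y_i)\,\mathbb E\,\Delta_iF\big(Y'+b(u-y_i)+y_{-i}\big).$$
The derivatives of $\varphi_i$ are bounded. The chain rule and the induction hypothesis finish the proof. ∎

*Proof of the third bound in Proposition 3.1.* A non-zero trigonometric polynomial vanishes only on a null set. So, under $A_4$, all finite marginals of $X$ are non-degenerate.

The non-degeneracy is uniform over sets of five sites. Indeed, any sequence of such sets has a subsequence along which each pairwise difference is constant or diverges. The covariance matrices then converge to a block diagonal matrix with non-degenerate blocks.

Let $V_t$ be the component of $t$ in $\{X\ge u\}\cap\Gamma_n$, and put $\zeta_{t,m}=m^{-1}\beta_k(V_t)\mathbf 1[|V_t|=m]$. Then $R=\sum_{m>M}\sum_{t\in\Gamma_n}\zeta_{t,m}$. Each $\zeta_t=\zeta_{t,m}$ is bounded by $C$ and depends only on the sites of $\Lambda_t=t+\Gamma_m$. Put
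$$\epsilon_m=\exp(-c(u-1)^2m^{1/9}).$$
The constants below do not depend on $m$.

If $\|s-t\|\le2m$, Lemma 4.1 and Cauchy–Schwarz give $|\operatorname{Cov}(\widetilde\zeta_s,\widetilde\zeta_t)|\le C\epsilon_m$.

Otherwise $\Lambda_s$ and $\Lambda_t$ are disjoint. Let $Y^\theta$ be the Gaussian vector on their union obtained from $X$ by multiplying the covariances between the two boxes by $\theta\in[0,1]$. Put $H_\theta(y)=\mathbb E[(\zeta_s\zeta_t)(Y^\theta+y)]$. Differentiating the Gaussian density gives
$$\partial_\theta H_\theta=\sum_{i\in\Lambda_s,\,j\in\Lambda_t}\rho(i-j)\,\partial_i\partial_jH_\theta.$$
By Gaussian integration by parts, the coefficient of $X_i$ in $\Pi\zeta_s$ is $\partial_{y_i}\mathbb E\zeta_s(X+y)$ at $y=0$. So at $\theta=0$ and $y=0$, the last display equals $\operatorname{Cov}(\Pi\zeta_s,\Pi\zeta_t)$. Taylor's formula now gives
$$\operatorname{Cov}(\widetilde\zeta_s,\widetilde\zeta_t)=\int_0^1(1-\theta)\,\partial_\theta^2H_\theta(0)\,d\theta.\tag{4.1}$$

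By Lemma 4.1, $|H_\theta(y)|\le C\epsilon_m$ for $\|y\|_\infty\le1$. The covariance of $Y^\theta$ is a convex combination of those of $Y^0$ and $Y^1$. So Lemma 4.2 applies, and it bounds the fifth derivatives of $H_\theta$ by $Cm^C$.

Compare a fourth derivative with the corresponding difference quotient of step $h=\epsilon_m^{1/5}/4$. This shows that all fourth derivatives of $H_\theta$ at $0$ are at most
$$C(\epsilon_mh^{-4}+m^Ch)\le Cm^C\epsilon_m^{1/5}.$$
Hence (4.1) is bounded by $Cm^C\epsilon_m^{1/5}\sum_{i\in\Lambda_s,\,j\in\Lambda_t}\rho(i-j)^2$.

Sum over $s,t$ using $A_4$, and then apply the triangle inequality in $m$:
$$\sqrt{\operatorname{Var}\widetilde R}\le Cn^{d/2}\sum_{m>M}m^C\epsilon_m^{1/10}.$$
For large $M$, this is at most $Cn^{d/2}e^{-Ku^2/2}$. ∎

## 5. Asymptotics of the Betti Approximator

### 5.1. A Graph Expansion

Fix integers $m\ge1$ and $m'\ge0$; we take $m'=0$ except in Section 5.4. By (P1), we can choose $\epsilon>0$ such that
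$$p_S^{1/(1+2\epsilon)}\le e^{u^2/(16m)}p_S\qquad\text{for all }S\in\mathcal I_n.\tag{5.1}$$
Take $\delta$ from Lemma 2.3(a), and put $\delta'=\delta/(m+m')$.

We split each tuple $(S_1,\dots,S_m)\in\mathcal I_n^m$ into groups that are almost independent. To any subfamily, attach an orthonormal basis of the span of the $X_t$ with $t$ within distance $M$ of one of its anchors.

Starting from $D_0$, choose $D_0<D_1<\dots<D_m$ as follows. Up to translation, there are finitely many subfamilies whose set of anchors has diameter at most $mD_j$. By $A_0$, we can choose $D_{j+1}$ so that the bases of two such subfamilies have cross-covariance of norm at most $\delta'$ whenever their sets of anchors are more than $D_{j+1}$ apart.

For each $j$, join two indices if their anchors are within distance $D_j$, and consider the resulting partition into connected classes. These $m+1$ partitions become coarser as $j$ grows, so two consecutive ones agree. The classes of the first such partition are the *groups*.

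Suppose there are $\ell$ groups. Let $Z_i$ be the basis of group $i$. Let $t_i$ and $p_i$ be the anchor and probability of its first member. Put
$$D=mD_m+M,\qquad r(t)=\sum_{\|v\|\le2D}|\rho(t+v)|.$$
For $e=\{i,j\}$, write $B_e=\operatorname{Cov}(Z_i,Z_j)$ and $r_e=r(t_i-t_j)$. Then $\|B_e\|\le\min(\delta',Cr_e)$. Only boundedly many tuples have a given list of first members.

**Tuples forming one group.** Let $m\ge2$. For such a tuple,
$$\kappa(\xi_{S_1},\dots,\xi_{S_m})=\mathbb P\Big(\bigcap_lE_{S_l}\Big)+o\Big(\sum_lp_{S_l}\Big).$$
By (P4), the first term is also $o(\sum_lp_{S_l})$ unless all the sets lie in one clump. Conversely, any tuple from one clump forms one group. By (3.1), these tuples contribute
$$\sum_{\mathcal C}\mathbb EY_{\mathcal C}^m+o(\lambda_n)=\sum_jj^m\nu_{n,j}+o(\lambda_n)\tag{5.2}$$
to $\kappa_m(W)$.

Their contribution to $\kappa_m(\widetilde W)$ is also given by (5.2). This follows from multilinearity and Hölder's inequality, since $\|\Pi\xi_S\|_m\le Cup_S$ and $\|\xi_S\|_m\le e^{-u^2/(2m)}$.

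**Tuples forming several groups.** Let $f(\theta)$ be the joint cumulant when each $B_e$ is replaced by $\theta_eB_e$, with $\theta_e\in[0,1]$. The full off-diagonal matrix always has norm at most $\delta$. In each variable $\theta_e$, apply
$$f(1)=f(0)+f'(0)+\int_0^1(1-\theta)f''(\theta)\,d\theta.$$
This writes the cumulant as $\sum_{\mathcal G}f_{\mathcal G}$. The sum is over multigraphs $\mathcal G$ on the groups, in which the multiplicity $0$, $1$ or $2$ of $e$ is the number of derivatives taken in $\theta_e$.

In $f_{\mathcal G}$ we have $\theta_e=0$ for all non-edges. So $f_{\mathcal G}=0$ when $\mathcal G$ is disconnected, by independence.

For connected $\mathcal G$, expand $f$ in moments and use the product rule. Each moment has the form considered in Lemma 2.3, and each derivative in $\theta_e$ brings a factor $O(r_e)$. Lemma 2.3(a) and (5.1) give
$$|f_{\mathcal G}|\le Ce^{u^2/16}\prod_ip_i\prod_{e\in\mathcal G}r_e,\tag{5.3}$$
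where edges are counted with multiplicity. Within a group, a product of indicators is the indicator of one of finitely many patterns, up to translation. So Lemma 2.3(b) gives the sharper bound
$$|f_{\mathcal G}|\le C\prod_ip_i\prod_{e\in\mathcal G}u^2r_e\qquad\text{if }u^2r_e\le1\text{ for all }e\in\mathcal G.\tag{5.4}$$

### 5.2. Proof of Proposition 3.2

For every box $F\subset\mathbb Z^d$ and every site $s$,
$$|F|\sum_{t\in F}|\rho(s-t)|\le\sum_{t'\in F}\sum_{t\in F+F}|\rho(s+t'-t)|\le2^d\sup_v\sum_{t,t'\in F}|\rho(t'-t+v)|,\tag{5.5}$$
because $F+F$ is covered by $2^d$ translates of $F$.

By $A_2$, for each fixed $\varepsilon>0$ the set $\{t:u^2r(t)>\varepsilon\}$ has $e^{o(u^2)}$ elements. Choose $\varepsilon_n\to0$ so slowly that this remains true for $\mathcal N=\{t:u^2r(t)>\varepsilon_n\}$. By (3.2),
$$e^{u^2/4}\,|\mathcal N|\,\|q\|_\infty\to0.\tag{5.6}$$
Split the sum defining $Q$ according to whether $s-t+v\in\mathcal N$. This gives $Q\le o(\lambda_n)+\varepsilon_n\|q\|_1^2$, which is the first assertion.

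Define
$$g(t)=\begin{cases}e^{u^2/4},&t\in\mathcal N,\\u^2r(t),&t\notin\mathcal N.\end{cases}$$
We claim that
$$\sum_{s,t}q(s)q(t)g(s-t)\le CQ+o(\lambda_n),\qquad\eta:=\sup_s\sum_tq(t)g(s-t)\le o(1)+C\sqrt{\varepsilon_nQ}.\tag{5.7}$$
The terms with $s-t\in\mathcal N$ are covered by (5.6), and the first bound follows. For the second, let $q_F$ be the value of $q$ on a cell $F$. By (5.5),
$$\Big(\sum_{t\in F}q_F\min\{\varepsilon_n,u^2r(s-t)\}\Big)^2\le\varepsilon_nu^2q_F^2\,|F|\sum_{t\in F}r(s-t)\le C\varepsilon_nQ.$$
There are boundedly many cells, so (5.7) holds.

Every connected $\mathcal G$ has a spanning tree $\mathcal T$ such that
$$|f_{\mathcal G}|\le C\prod_ip_i\prod_{\{i,j\}\in\mathcal T}g(t_i-t_j).$$
If no edge of $\mathcal G$ has $t_i-t_j\in\mathcal N$, this follows from (5.4) for any spanning tree. Otherwise choose a tree containing such an edge and use (5.3).

Now sum over the first members of the groups, removing leaves of $\mathcal T$ until one edge remains. By (5.7), tuples with $\ell\ge2$ groups contribute at most $C(Q+o(\lambda_n))\eta^{\ell-2}$. Together with (5.2), this proves (3.4).

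Finally, take $m=2$ and two groups. The derivative of the Gaussian density ratio at $\theta=0$ is $z_1^\top B_ez_2$. Hence $f'(0)=\operatorname{Cov}(\Pi\xi_{S_1},\Pi\xi_{S_2})$, and $\operatorname{Cov}(\widetilde\xi_{S_1},\widetilde\xi_{S_2})$ is exactly the double-edge term.

By (5.4), this term is at most $C\varepsilon_np_1p_2u^2r_e$ when $t_1-t_2\notin\mathcal N$. By (5.3) and (5.6), the remaining pairs contribute $o(\lambda_n)$. With (5.2), we obtain $\operatorname{Var}\widetilde W=\sigma_n^2+o(\lambda_n+Q)$. ∎

### 5.3. Proof of Proposition 3.3

Let $w_{S,u}$ be the weights in (P3) for $E_S$. Then
$$\Pi W=u\sum_t\omega(t)X_t,\qquad\omega=\sum_{S\in\mathcal I_n}\beta_k(S)\,p_S\,w_{S,u}.\tag{5.8}$$
Since $|\omega(t)|\le C\sum_{\|v\|\le M}q(t+v)$, we have $\operatorname{Var}\Pi W\le CQ$ and $\|\omega\|_2\le C\|q\|_2$.

For the lower bound, we remove the signs of the weights by smoothing. Let $\phi$ be the probability measure on $\mathbb Z^d$ proportional to $e^{-\gamma\|t\|}$. Each $w_{S,u}$ is bounded, is supported in $t_S+\Gamma_M$, and has sum at least $\frac34$. So, for a small fixed $\gamma>0$,
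$$(w_{S,u}*\phi)(t)\ge\big[\tfrac34-C(e^{\gamma M}-1)\big]\phi(t-t_S)\ge\tfrac12\phi(t-t_S)\qquad\text{for all }t.$$
Thus $\omega':=\omega*\phi\ge cq$ everywhere. By stationarity and the triangle inequality, $u^2\operatorname{Var}\sum_t\omega'(t)X_t\le\operatorname{Var}\Pi W$.

Write $|\rho|=\rho+2\rho^-$ and apply Cauchy–Schwarz. For every $v$,
$$c^2\sum_{s,t}q(s)q(t)|\rho(s-t+v)|\le\sum_{s,t}\omega'(s)\omega'(t)|\rho(s-t+v)|\le\operatorname{Var}\sum_t\omega'(t)X_t+2\|\rho^-\|_1\|\omega'\|_2^2.$$
Multiply by $u^2$. Since $u^2\|\omega'\|_2^2\le Cu^2\|q\|_\infty\|q\|_1=o(\lambda_n)$, the proposition follows. ∎

### 5.4. Proof of Proposition 3.4

Let $m\ge1$ and $m+m'\ge2$. We show that the joint cumulant of $m$ copies of $\widetilde W$ and $m'$ copies of $G=G_n$ is
$$\mathbf 1[m'=0]\sum_jj^m\nu_{n,j}+o(\lambda_n^{m/2}).\tag{5.9}$$
Since $G$ is standard Gaussian and $\lambda_n\to\infty$, the proposition then follows by the method of moments.

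Replace the copies of $G$ by $\delta'G+\sqrt{1-\delta'^2}N_l$, where the $N_l$ are standard Gaussians independent of each other and of $X$. This multiplies the cumulant by the constant $\delta'^{m'}$.

Run the expansion of Section 5.1 with $\widetilde\xi_S$ in place of $\xi_S$, treating the $m'$ new variables as extra one-dimensional vertices. The covariance of an extra vertex with $Z_i$ has norm at most $\min(\delta',Ch(t_i))$, where
$$h(t)=\sum_{\|v\|\le D}|\operatorname{Cov}(G,X_{t+v})|\le C.$$
The variables $\widetilde\xi_S$ are bounded in every $L^p$ with $p<\infty$, and $\|\widetilde\xi_S\|_{1+2\epsilon}\le Cp_S^{1/(1+2\epsilon)}$. By Hölder's inequality, (5.3) therefore remains true. An edge from group $i$ to an extra vertex now has weight $h(t_i)$, and an edge between extra vertices has weight $1$.

The graph with a single vertex occurs only when $m'=0$, and it contributes (5.2). In any other connected graph, every group has degree at least one.

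Moreover, $f_{\mathcal G}=0$ if some group $i$ with only one member has degree one. Indeed, all $\theta_e$ at $i$ are then evaluated at $0$, and the derivative of the density ratio along the single edge is linear in $z_i$. In each moment, the function of $Z_i$ is $1$ or $\widetilde\xi_S$, and both are orthogonal to $Z_i$.

Let $\ell_1$ be the number of groups with one member, and $\ell_2$ the number of other groups. Then $\ell_1+2\ell_2\le m$. By the previous paragraph, we may mark two edges at each group of the first kind and one edge at each group of the second kind.

Put $\mu=q/\|q\|_1$ and $\chi=\|q\|_\infty/\lambda_n\le1$. Then
$$\sup_s\|r(s-\cdot)\|_{L^2(\mu)}\le C\chi^{1/2},\qquad\|h\|_{L^2(\mu)}\le C\chi^{1/4}.\tag{5.10}$$
The first bound follows from $A_4$. For the second, $\sum_tq(t)\operatorname{Cov}(G,X_{t+v})^2$ is at most the top eigenvalue of the Gram matrix $(\sqrt{q(s)q(t)}\,\rho(s-t))$. This is at most its Hilbert–Schmidt norm, hence at most $\|\rho\|_2(\|q\|_\infty\|q\|_1)^{1/2}$.

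Order the groups. At each group, keep only those of its marked edges that lead to an earlier group or to an extra vertex. No edge is kept twice. Bound all other edge weights by constants, and sum over the anchors in reverse order, with weights $q(t_i)$. By Cauchy–Schwarz and (5.10), each summation yields a factor $C\lambda_n$. It also yields $\chi^{1/2}$ for each kept edge to a group, and $\chi^{1/4}$ for each kept edge to an extra vertex.

Under a uniformly random ordering, each mark contributes $\frac14$ on average to the exponent of $\chi$. So some ordering gives an exponent of at least $\ell_1/2+\ell_2/4$. The total contribution of $\mathcal G$ is therefore at most
$$Ce^{u^2/16}\lambda_n^{\ell_1+\ell_2}\chi^{\ell_1/2+\ell_2/4}\le Ce^{u^2/16}\lambda_n^{m/2}\|q\|_\infty^{1/4}\le Ce^{-u^2/16}\lambda_n^{m/2}.$$
This proves (5.9). ∎

## 6. Isotropic Fields and Examples

The following observation identifies the constants when one family of shapes dominates.

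**Lemma 6.1.** *Let $\mathcal O$ be a union of $N_0\ge1$ translation classes of finite connected sets, all with $\beta_k=j\ge1$. Let $p=p(u)>0$, and suppose that:*

*(i) $\mathbb P(E(S,\partial S))\sim p$ for $S\in\mathcal O$, and these patterns have distinct minimisers;*

*(ii) $\mathbb P(E(S,\partial S))=o(p)$ for every other finite connected $S$ with $\beta_k(S)\ge1$;*

*(iii) $p_S=O(p)$ for $S\in\mathcal I_n$.*

*Then $\lambda_n\sim jN_0|\Gamma_n|p(u_n)$ and $\nu_{n,j}\sim\lambda_n/j$.*

*Proof.* The patterns in (i) have rate at most $a_*$, so members of $\mathcal O$ have at most $M$ sites. Sets near the boundary contribute $O(n^{d-1}p)$ to $\mathbb EW$, and the other sets outside $\mathcal O$ contribute $o(n^dp)$. The remaining sets lie in distinct clumps. Now use (3.1). ∎

We use the following case of Savage's estimate [14]. If $N$ jointly Gaussian standard variables have common correlation $\varrho\in[0,1)$, the probability that all exceed $u$ is
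$$(1+O(u^{-2}))\,\frac{[1+(N-1)\varrho]^{N-1/2}}{(2\pi)^{N/2}(1-\varrho)^{(N-1)/2}}\;u^{-N}\exp\Big(-\frac{Nu^2}{2[1+(N-1)\varrho]}\Big),\tag{6.1}$$
uniformly for $\varrho$ bounded away from $1$.

*Proof of Theorem 1.4.* Let $\mathcal O$ be the family of single sites if $k=0$, and of $k$-crosses if $k\ge1$. For $S\in\mathcal O$, put $p=\mathbb P\{X\ge u\text{ on }S\}$ and $v=\operatorname{Var}\bar X_S=1/(2a)$. Condition $I(k)$ gives $\rho_1<v$.

The minimiser of $E(S,\emptyset)$ is $\bar X_S/v$. Its covariance with $X_t$ equals $1$ on $S$, and is at most $\rho_1/v<1$ elsewhere. By (P2), this gives (i) in Lemma 6.1, and also $A_1(k)$.

Let $S\notin\mathcal O$ be connected with $\beta_k(S)\ge1$. Then $S$ contains a set $A$ with $\operatorname{Var}\bar X_A\le v$: take one site if $k=0$, and the $2k+2$ sites of Lemma 2.1 otherwise. If $S=A$, that lemma and (1.3) show that the inequality is strict. If instead there is a site $t\in S\setminus A$, then for small $\epsilon>0$,
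$$\operatorname{Var}[(1-\epsilon)\bar X_A+\epsilon X_t]\le(1-\epsilon)^2v+2\epsilon(1-\epsilon)\rho_1+\epsilon^2<v.$$
In both cases, (2.2) gives $\mathbb P\{X\ge u\text{ on }S\}=o(p)$. So (ii) and (iii) hold. Lemma 6.1 and (6.1) now give the formula for $\lambda_n$, together with $\sigma_n^2\sim\nu_{n,1}\sim\lambda_n$.

Since $\rho\ge0$, Theorem 1.3 gives the CLT. Its proof also gives $\operatorname{Var}\beta\sim\lambda_n+\operatorname{Var}\Pi W$.

The function $\omega$ in (5.8) vanishes outside $\Gamma_n$ and is $O(\lambda_n/|\Gamma_n|)$ everywhere. It is constant on $\Gamma_{n-2M}$, where by (P3) its value is asymptotic to $2a\lambda_n/|\Gamma_n|$. By (5.5) and Cauchy–Schwarz,
$$\sum_{t\in\Gamma_n}\rho(s-t)\le2^d|\Gamma_n|\bar\rho_n\qquad\text{for all }s.$$
So the $O(n^{d-1})$ sites of $\Gamma_n\setminus\Gamma_{n-2M}$ change the variance by only $O(u^2\lambda_n^2\bar\rho_n/n)$. Hence $\operatorname{Var}\Pi W\sim4a^2u^2\lambda_n^2\bar\rho_n$, which proves (1.4).

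Finally, $|\Gamma_n|\bar\rho_n\to\sum_t\rho(t)$. If the sum is finite, then $u_n^2\lambda_n\bar\rho_n\to0$. If it is infinite, let $u_n\to\infty$ so slowly that $\lambda_n\bar\rho_n\to\infty$. Then $\lambda_n\to\infty$, and (1.4) gives $\operatorname{Var}\beta/\lambda_n\to\infty$. ∎

*Proof of Theorem 1.5.* In the first two statements, let $U=\sum_{t\in\Gamma_n}\mathbf 1[X_t\ge u]$. Then $U-\beta$ is the number of adjacent pairs of exceedances. Hence $\mathbb E|U-\beta|=o(\mathbb EU)$ and $\lambda_n\sim\mathbb EU$. We use Pólya's criterion: an even continuous function that is convex on $[0,\infty)$ and decreases to $0$ is positive definite.

*Statement 1.* The mechanism is that of Mittal and Ylvisaker [11]. Take $\rho(t)=1/\log(e+|t|)$ and $u^2=\log n$, so that $\lambda_n=n^{1/2+o(1)}$.

The function $(\rho-\rho(2n))^+$ is positive definite. So on $\Gamma_n$ we may write $X_t=\sqrt{\rho(2n)}\,Z+X'_t$, where $Z$ is a standard Gaussian independent of $X'$. Since $u^2\rho(2n)\to1$, the Gaussian tail formula gives $\mathbb E[U\mid Z]/\mathbb EU\to e^{Z-1/2}$.

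Consider the ratio $\mathbb P\{X_0,X_t\ge u\}/\mathbb P\{X_0\ge u\}^2$. It is always at most $n^{1/2+o(1)}$. By (6.1), it is bounded for $|t|\ge n^{1/4}$, and it tends to $e$ uniformly for $n/\log n\le|t|\le2n$. Thus
$$\mathbb EU^2/(\mathbb EU)^2\to e=\mathbb Ee^{2Z-1}.$$
By Fatou's lemma, $\mathbb E\operatorname{Var}(U\mid Z)=o(\lambda_n^2)$. Therefore $\beta/\lambda_n\Rightarrow e^{Z-1/2}$.

*Statement 2.* Choose $1/p<\alpha<\frac12$ and $0<\epsilon<\min(\alpha,1-2\alpha)$. Put $X_t=(-1)^tY_t$, where $Y$ has covariance $(1+\gamma|t|)^{-\alpha}$, and take $u^2=\epsilon\log n$. Then $\rho\in\ell^p$ and $\lambda_n\to\infty$.

Choose $\gamma>0$ so small that $1+\rho(1)<\epsilon$. By (2.2), $\mathbb P\{X_0,X_1\ge u\}=o(1/n)$. So $\beta=U$ with probability tending to one.

Expand $U$ in Hermite polynomials. The linear term has variance $O(n)$, because $\rho$ alternates in sign and decreases in modulus. The terms of order at least three have total variance at most
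$$\sum_{s,t\in\Gamma_n}|\rho(s-t)|^3=O(n^{2-3\alpha}+n\log n).$$
The quadratic term is $\frac12u\varphi(u)\sum_t(Y_t^2-1)$, where $\varphi$ is the standard Gaussian density. Its variance is of order $u^2n^{2-2\alpha-\epsilon}$, so it dominates the others.

For a stationary standard Gaussian sequence with covariance asymptotic to $c|t|^{-\alpha}$, where $0<\alpha<\frac12$, the sum $n^{\alpha-1}\sum_{|t|\le n}(Y_t^2-1)$ converges to the non-Gaussian Rosenblatt law [16]. The statement follows by convergence of types.

*Statement 3.* Embed $\mathbb Z\times\mathbb Z^2\times\mathbb Z^2$ in $\mathbb Z^9$ by
$$\iota(z,x,y)=\big(z,\,(x_i+y_j,\,x_i-y_j)_{i,j\in\{1,2\}}\big).$$
Then $\|\iota(z,x,y)\|=\max(|z|,\|x\|+\|y\|)$. Let $\mathbb L$ be the image of the points with even coordinate sum. With $\alpha=\frac34$ and $\gamma=\frac9{10}$, put
$$\rho(\iota(z,x,y))=\alpha^{z^2}\gamma^{|x|^2+|y|^2}\ \text{ on }\mathbb L,\qquad\rho=0\ \text{ off }\mathbb L,$$
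where $|\cdot|$ is the Euclidean norm. This is a non-negative summable covariance.

Suppose $S$ lies in one coset of $\mathbb L$ and in two consecutive layers of the first coordinate. By parity, projection to $(x,y)$ is injective on $S$. Two sites are adjacent exactly when $\|x-x'\|+\|y-y'\|=1$. So every face of positive dimension lies in a unique plane $\{x=\text{const}\}$ or $\{y=\text{const}\}$. The second homology is therefore a direct sum over planar complexes, and it vanishes.

Consequently, if $\beta_2(S)\ge1$, then $S$ contains either a pair with correlation less than $\alpha^4$, or a pair $c\pm e_1$, whose correlation equals $\alpha^4$. Put $p=\mathbb P\{X_{e_1},X_{-e_1}\ge u\}$. By (6.1), pairs of the first kind exceed $u$ with probability $o(p)$.

The minimiser of $E(\{\pm e_1\},\emptyset)$ is $G=(X_{e_1}+X_{-e_1})/(1+\alpha^4)$. If $(z,x,y)$ has odd coordinate sum, then
$$\operatorname{Cov}(G,X_{\iota(z,x,y)})=\gamma^{|x|^2+|y|^2}\,\frac{\alpha^{(z-1)^2}+\alpha^{(z+1)^2}}{1+\alpha^4}.$$
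The covariance is zero at all other sites. Since $2\alpha\gamma^3<1+\alpha^4<2\alpha\gamma$, it exceeds $1$ exactly at the eight sites with $z=0$ and $|x|^2+|y|^2=1$. It equals $1$ exactly at $\pm e_1$.

Let $S_*$ consist of these ten sites. By (P2), given $X_{\pm e_1}\ge u$, the component of $e_1$ is $S_*$ with probability tending to one. The complex $\mathcal K(S_*)$ is the suspension of two disjoint four-cycles, so $\beta_2(S_*)=2$. Lemma 6.1 applies to the translates of $S_*$ with $j=2$, and Theorem 1.3 gives the remaining claims. ∎

**Example 6.2.** Let $d\ge2$, $k=d-1$ and $\rho(t)=\gamma^{\|t\|_1}$. Condition (1.3) requires $\gamma<1/(2d-1)$. For $1/(2d-1)<\gamma<1$, we claim that $\nu_{n,1}\sim\lambda_n\sim|\Gamma_n|p(u_n)$, where
$$p(u)=\frac{(1+\gamma)^{d+1}\,u^{-2d-1}}{(2\pi)^{d+1/2}(1-\gamma)^d[(2d-1)\gamma-1]}\exp\Big[-\Big(\frac12+d\,\frac{1-\gamma}{1+\gamma}\Big)u^2\Big].$$
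So the Poisson limit and the CLT with variance $\lambda_n$ still hold, with a different exponent and power of $u$.

Suppose $\beta_{d-1}(S)\ge1$. By Alexander duality, there is a site $c\in\partial S$ whose $2d$ axis rays all meet $S$, at distances $l_1,\dots,l_{2d}$. In particular, $c\in\Gamma_n$ if $S\subset\Gamma_n$. Given $X_c$, the values at these $2d$ sites are independent. Twice the rate for them to exceed $u$ while $X_c<u$ is therefore
$$\min_{x\le1}\Big[x^2+\sum_i\frac{(1-\gamma^{l_i}x)^2}{1-\gamma^{2l_i}}\Big].$$
For $x\ge\gamma$, each summand is strictly increasing in $l_i$. For $x<\gamma$, each summand is at least $1-\max(x,0)^2$, so the bracket exceeds its value at $x=\gamma$ with all $l_i=1$. Hence the rate is smallest exactly when all $l_i=1$. Since $\gamma>1/(2d-1)$, the minimum is then at $x=1$.

Let $\Psi$ be the standard Gaussian tail. Laplace's method at the endpoint shows that the probability of this pattern is
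$$\int_{-\infty}^u\varphi(x)\,\Psi\Big(\frac{u-\gamma x}{\sqrt{1-\gamma^2}}\Big)^{2d}dx\sim p(u).$$
For $c=0$, its minimiser is $X_0+(1+\gamma)^{-1}\sum_{\|e\|_1=1}(X_e-\gamma X_0)$. If $\|t\|_1=l\ge2$, the covariance of this variable with $X_t$ is at most $\gamma^l+l\gamma^{l-1}(1-\gamma)<1$. By (P2), Lemma 6.1 applies to the $(d-1)$-crosses, which proves the claim.

## 7. Discussion

Theorem 1.5 shows that Berman's condition alone does not give the CLT, and Theorem 1.3 gives two sufficient additions to it. It is natural to ask whether $A_2$ together with $\sum_t\rho^-(t)^2<\infty$ suffices, since this would contain both cases. Our proof does not reach that statement, because Lemma 4.1 and (5.10) use square summability of the whole covariance.

We have also not determined when the boundary terms in Theorem 1.2 dominate, or the smallest dimension in which a non-Poisson limit occurs at the threshold. Rates in the CLT would require tracking how the constants of Section 5 depend on the order of the cumulant.

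## Appendix

*Proof of Lemma 2.2.* Let $N$ be the dimension, and let $\mathsf K$ be the tangent cone of $P$ at $z^*$. Then $P-z^*\subset\mathsf K$, with equality near $0$, and $\langle z^*,y\rangle\ge0$ on $\mathsf K$. Put
$$F=\mathsf K\cap(z^*)^\perp,\qquad H=\operatorname{span}F,\qquad\ell=\dim H^\perp\ge1.$$
Let $\mathsf K'$ be the projection of $\mathsf K$ onto $H^\perp$. It is a closed polyhedral cone with non-empty interior in $H^\perp$. The functional $\langle z^*,\cdot\rangle$ is positive on $\mathsf K'\setminus\{0\}$, so it is at least $c|\cdot|$ on $\mathsf K'$.

Substitute $z=uz^*+y$, where $y=y_1+y_2/u$ with $y_1\in H$ and $y_2\in H^\perp$. Then
$$\mathbb P\{Z\in uP\}=\frac{e^{-u^2|z^*|^2/2}}{(2\pi)^{N/2}u^\ell}\iint\mathbf 1[y\in u(P-z^*)]\,e^{-\langle z^*,y_2\rangle-|y|^2/2}\,dy_1\,dy_2.$$
The integrand is at most $\mathbf 1[y_2\in\mathsf K']\,e^{-c|y_2|-|y_1|^2/2}$.

If $y_1\notin F$, the indicator eventually vanishes, because $\mathsf K$ is closed. Suppose instead that $y_1$ is in the relative interior of $F$ and $y_2\in\mathsf K'$. Choose $h\in H$ with $y_2+h\in\mathsf K$. For large $u$,
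$$y=(y_1-h/u)+(y_2+h)/u\in\mathsf K.$$
Since $y/u\to0$, the indicator eventually equals $1$.

By dominated convergence, the double integral tends to
$$\int_Fe^{-|y_1|^2/2}\,dy_1\int_{\mathsf K'}e^{-\langle z^*,y_2\rangle}\,dy_2\in(0,\infty).$$
This is the first assertion. The integral remains bounded after inserting a factor $e^{|y|^2/4}$, which gives the second. ∎

*Proof of Lemma 2.3.* The density of $N(0,I+B)$ relative to $N(0,I)$ is
$$L_B(z)=\det(I+B)^{-1/2}\exp\big(\tfrac12z^\top B(I+B)^{-1}z\big).$$
For $\|B\|\le\frac12$, it satisfies
$$|\partial^jL_B(z)|\le C(1+|z|)^{2j}e^{\|B\||z|^2}.$$

For (a), choose $\delta$ with $\delta(1+\epsilon)/\epsilon<\frac12$. Then apply Hölder's inequality under $N(0,I)$, for which the blocks are independent.

For (b), let $z^*$ collect the nearest points of the $P_i$, with zero in the blocks where $F_i=1$. When $\|B\|=O(u^{-2})$, the bound on $|\partial^jL_B(z)|$ is at most $Cu^{2j}e^{|z-uz^*|^2/4}$. This factorises over the blocks, and Lemma 2.2 completes the proof. ∎
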